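\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[Solvable groups of unbounded derived length]
{Solvable groups of analytic diffeomorphisms of unbounded derived length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC class. Primary: 37C85, 20F16; Secondary: 57S17, 32C05}
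\maketitle

\section*{Abstract}
The derived length of a solvable group of matrices, or of germs of analytic
diffeomorphisms, is bounded in terms of the dimension. We show that no such bound exists
for closed manifolds, even if the manifold is fixed. For $n \geq 100$ the group of real
analytic diffeomorphisms of $S^{1} \times S^{n-1}$ contains $F/[R,R]$ whenever $R$ is a
normal subgroup of odd index of a finitely generated free group $F$. In particular it contains
torsion-free solvable subgroups of arbitrarily large derived length.

\section{Introduction}
Zassenhaus proved that the derived length $\ell(G)$ of a solvable subgroup $G$ of
$\mathrm{GL}(n,\C)$ is bounded in terms of $n$ \cite{Zassenhaus}. His theorem has
analogues in several infinite dimensional groups. Martelo and Rib\'{o}n established one for the group
$\Diff(\C^{n},0)$ of germs of biholomorphisms \cite{MR}, and Rib\'{o}n showed that the optimal
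bound is $2n+1$ for $2 \leq n \leq 5$ \cite{Ribon}. For the plane Cremona group a bound is due to
Urech \cite{Urech} and its optimal value to Furter and Hed\'{e}n \cite{FH}.

The results on germs belong to a program whose object is the solvable subgroups of
the group $\Diff^{\omega}(M)$ of real analytic diffeomorphisms of a manifold $M$
(cf. \cite{Ribon}). The basic global question is whether
\[ \psi(M) = \sup \{ \ell(G) : G \text{ is a solvable subgroup of } \Diff^{\omega}(M) \} \]
is finite for every closed connected manifold $M$. We have to fix $M$, and not just its dimension,
since every finite group acts freely on some closed surface. Analyticity is essential too:
diffeomorphisms with disjoint supports produce smooth solvable groups of any derived length
on the interval \cite[section 4.4]{Navas}.

The known results point to an affirmative answer. Ghys proved that solvable subgroups of
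$\Diff_{+}^{\omega}(S^{1})$ and nilpotent subgroups of $\Diff_{+}^{\omega}(S^{2})$ are metabelian
\cite{Ghys}; see also \cite{BW} and \cite{Franks-Handel}. In any dimension the derived length is bounded for
connected solvable Lie groups \cite{ET} and for solvable groups with a global fixed point
\cite{MR, Ribon}. Moreover the finite groups acting faithfully on $M$ are nilpotent up to an index
that depends only on $M$ \cite{CPS2}. We prove that the answer is negative.

\begin{main}
Fix $n \geq 100$. Let $F$ be a finitely generated free group and let $R$ be a normal subgroup
of finite odd index. Then $F/[R,R]$ acts faithfully on $S^{1} \times S^{n-1}$ by real analytic
diffeomorphisms, and the action has a finite orbit. In particular
$\psi(S^{1} \times S^{n-1}) = \infty$.
\end{main}

The group $F/[R,R]$ is a torsion-free extension of $F/R$ by a free abelian group \cite{AK}, and
$F/R$ can be any group of odd order. Passing to subgroups of bounded index does not restore
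the theorem of Zassenhaus.

\begin{cor}
\label{cor:index}
Let $n \geq 100$ and $k \geq 1$. There is a finitely generated torsion-free solvable subgroup $G$ of
$\Diff^{\omega}(S^{1} \times S^{n-1})$, with a finite orbit, such that $\ell(G') \geq k$ for
every subgroup $G'$ of $G$ of index at most $k$.
\end{cor}
\begin{proof}
Let $p>k$ be an odd prime. The group of unitriangular $2^{k} \times 2^{k}$ matrices over
$\Z/p\Z$ is a $p$-group of derived length $k$. Write it as $F/R$ and put $G=F/[R,R]$.
The image of $G'$ in $F/R$ has index less than $p$, so it is equal to $F/R$.
\end{proof}

By \cite{MR} a solvable group with a finite orbit has a subgroup of finite index whose derived length
is bounded in terms of the dimension. The corollary shows that this index can not be controlled by
the manifold. We describe the construction in the rest of the introduction.

\subsection{Twisting a free action}
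Denote $Q=F/R$. No closed manifold admits faithful actions of all these groups
\cite{Mann-Su}, but $Q$ acts freely on a manifold $M_{0}$ of bounded dimension and large homology.
Suppose that $Q$ preserves some commuting flows on $M_{0}$. We can cut $M_{0}$ into pieces
and glue them back by using the flows, with times that are first integrals.
This is the operation that Kodaira applied to elliptic surfaces \cite{Kodaira}.
It depends on a cohomology class of degree $2$. If the class is $Q$-invariant then
an extension of $Q$ by an abelian group acts on the new manifold.

Our invariant class is the fundamental class of a surface on which $Q$ acts freely.
Only its multiples by $|Q|$ come from the quotient surface, so twisting can have effects
that no $Q$-equivariant operation has. The theta groups used by Zarhin \cite{Zarhin} and by
Csik\'{o}s, Pyber and Szab\'{o} \cite{CPS1} in their counterexamples to the Jordan property
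are also extensions attached to an invariant class on a surface.
There the surface is a fixed torus. Here its genus is unbounded, and we have to get rid of the
homology that comes with it.

\subsection{Removing the homology}
The group $Q$ acts freely on a finite complex $K$ that is homotopy equivalent to a wedge of $9$-spheres.
For every integer $l$ there is an equivariant self-map of $K$ acting on $H_{9}(K)$ as
multiplication by $1+l|Q|$. We construct a model of its mapping torus in which twisting
replaces this number with $1+l|Q| \pm 8\epsilon$, where $\epsilon$ is an arbitrary integer.
Since $|Q|$ is odd we can make the result equal to $0$. The twisted mapping torus is then homotopy equivalent to a circle,
and the boundary of a thickening is $S^{1} \times S^{n-1}$.

\subsection{Analyticity}
The flows and their first integrals are needed only in a region of the manifold, but they have
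to extend analytically to all of it. The flows come from the odd powers of a
variable matrix in $\mathfrak{so}(6,12)$. Far from the region in question this matrix is conjugate
into $\mathfrak{so}(12)$, so the flows just rotate a normal disc and we can attach handles freely.
In order to extend the first integrals over the handles we use a polynomial map that
collapses a family of circles.

\subsection{Remarks}
We have not tried to minimize the dimension. Our argument needs the order of $Q$ to be odd.
The groups that we obtain are virtually abelian, so they do not decide whether every solvable subgroup
of $\Diff^{\omega}(M)$ has a subgroup of finite (but arbitrarily large) index and bounded
derived length.

\section{Fundamental constructions}
\label{sec:twist}
\subsection{Conventions}
We fix $n \geq 100$, a free group $F$ with basis $f_{1},\hdots,f_{m}$, $m \geq 1$, and a quotient $Q=F/R$ of odd
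order. Its Cayley graph is denoted by $\Gamma$. A {\it $Q$-complex} is a finite CW complex on which $Q$ acts by
freely permuting the cells. The action of $Q$ is trivial on spheres, discs and Euclidean spaces, and diagonal on products.
Homology has integer coefficients and ``analytic'' means real analytic.

We use the following consequence of obstruction theory without further mention. A $Q$-complex of dimension
at most $k$ has an equivariant map to any $k$-connected $Q$-space, and the map is unique up to
equivariant homotopy.

\subsection{Classical results}
\begin{teo}
\label{teo:CG}
(Cartan, Grauert, cf. \cite{Cartan, Grauert})
The sheaf of analytic functions on an analytic manifold has no cohomology in positive degrees.
Analytic functions are dense among smooth functions in the strong $C^{2}$ topology.
Every smooth manifold has a compatible analytic structure, and diffeomorphic analytic manifolds are
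analytically diffeomorphic.
\end{teo}
For a free action of $Q$ we obtain invariant analytic structures and invariant approximations by
applying the theorem to the quotient.

\begin{lem}
\label{lem:scob}
Let $W$ be a compact orientable smooth manifold of dimension $n+1$ that is homotopy equivalent to $S^{1}$.
Suppose that $\partial W$ is connected and that $\pi_{1}(\partial W) \to \pi_{1}(W)$ is an isomorphism.
Then $\partial W$ is diffeomorphic to $S^{1} \times S^{n-1}$.
\end{lem}
\begin{proof}
Let $U \cong S^{1} \times D^{n}$ be a tubular neighborhood of an embedded circle generating $\pi_{1}(W)$.
Both boundary components of $W \setminus \Int U$ have the same fundamental group as $W \setminus \Int U$.
Excision in the universal covering and Poincar\'{e} duality show that $W \setminus \Int U$ is an $h$-cobordism.
It is a product by the $s$-cobordism theorem, since the Whitehead group of $\Z$ vanishes (cf. \cite{Milnor}).
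\end{proof}

\subsection{Twisting by commuting flows}
\begin{defi}
\label{def:system}
A {\it system of flows} consists of:
\begin{itemize}
\item an analytic manifold $B^{\sharp}$ with a free analytic action of $Q$, and a compact invariant subset $X$ of $B^{\sharp}$;
\item a compact smooth $Q$-manifold $W_{0}$ with an invariant analytic structure on $\partial W_{0}$;
\item a smooth equivariant map $\Pi: W_{0} \to B^{\sharp}$, analytic on $\partial W_{0}$, such that
$\Pi(W_{0})=\Pi(\partial W_{0})=X$;
\item commuting $Q$-invariant smooth vector fields $\xi_{1},\hdots,\xi_{k}$ on $W_{0}$, tangent to $\partial W_{0}$ and analytic there,
whose flows preserve $\Pi$.
\end{itemize}
\end{defi}
Let ${\mathcal O}$ be the sheaf on $X$ whose stalks are the germs of analytic functions of $B^{\sharp}$,
and let ${\mathcal C}$ be the sheaf of continuous functions on $X$. Neither has cohomology in positive degrees.
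For ${\mathcal O}$ this follows from Theorem \ref{teo:CG} by taking the limit over the neighborhoods of $X$.
A section $u$ of ${\mathcal C}^{k}$ over an open set $X'$ acts on $\Pi^{-1}(X')$ by the homeomorphism
\[ p \mapsto \exp \Big( \sum_{j} u_{j}(\Pi(p)) \xi_{j} \Big)(p). \]
Sections of ${\mathcal O}^{k}$ act by diffeomorphisms that are analytic on the boundary.

Given a local homeomorphism $\iota: {\mathcal S} \to X$ from a Hausdorff space, we denote by $\iota_{!}\Z$ the direct image with
proper supports of the constant sheaf. Its stalk at a point is the free abelian group on the fiber of $\iota$, and
$H^{2}(X,\iota_{!}\Z)=H_{c}^{2}({\mathcal S})$. Giving a morphism $\varpi: \iota_{!}\Z \to {\mathcal O}^{k}$
amounts to giving a section $s \mapsto \varpi(s)$ of $\iota^{-1}{\mathcal O}^{k}$.

\begin{defi}
A {\it period} of a system of flows is an equivariant local homeomorphism $\iota: {\mathcal S} \to X$ as above, together
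with an equivariant morphism $\varpi: \iota_{!}\Z \to {\mathcal O}^{k}$ such that the induced morphism to
${\mathcal C}^{k}$ is injective and its image acts trivially on $W_{0}$.
\end{defi}
Let ${\mathcal A}$ and ${\mathcal A}^{0}$ be the quotients of ${\mathcal O}^{k}$ and ${\mathcal C}^{k}$ by $\iota_{!}\Z$.
They act on $W_{0}$ over $X$, and the long exact sequences give $Q$-equivariant isomorphisms
\begin{equation}
\label{equ:iso}
H^{1}(X,{\mathcal A}) \cong H^{1}(X,{\mathcal A}^{0}) \cong H_{c}^{2}({\mathcal S}).
\end{equation}

\begin{defi}
Let $e \in H_{c}^{2}({\mathcal S})$ correspond to an ${\mathcal A}$-valued cocycle $(u_{ij})$ on an open cover $(X_{i})$ of $X$.
The {\it twist} $W_{e}$ is obtained by gluing the manifolds $\Pi^{-1}(X_{i})$ through the action of the $u_{ij}$.
\end{defi}
The twist is a compact smooth manifold with an analytic structure on its boundary.
It inherits the map $\Pi$ and the vector fields $\xi_{j}$.
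By (\ref{equ:iso}) its homeomorphism type can be computed from any ${\mathcal A}^{0}$-valued cocycle representing $e$.

\begin{pro}
\label{pro:action}
Suppose that $e$ is $Q$-invariant and that $\xi_{1}$ does not vanish identically on $\partial W_{0}$.
Then $F/[R,R]$ embeds in $\Diff^{\omega}(\partial W_{e})$. If $\xi_{1},\hdots,\xi_{k}$ have a common zero in
$\partial W_{0}$ then the action has a finite orbit.
\end{pro}
\begin{proof}
Let ${\mathcal P}$ be the ${\mathcal A}$-torsor with class $e$, so that $W_{e}={\mathcal P} \times_{\mathcal A} W_{0}$.
Since $e$ is invariant, the action of any $g \in Q$ on $(X,{\mathcal A})$ lifts to ${\mathcal P}$.
A lift and the action of $g$ on $W_{0}$ define an analytic diffeomorphism of $\partial W_{e}$ that covers $g$ and
preserves every $\xi_{j}$. The lifts of the identity form the abelian group $H^{0}(X,{\mathcal A})$.
By choosing lifts of the images of $f_{1},\hdots,f_{m}$ we obtain a homomorphism
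$\Psi_{0}: F \to \Diff^{\omega}(\partial W_{e})$.

Choose $x_{0} \in X$ such that $\xi_{1}$ does not vanish identically on $\partial W_{e} \cap \Pi^{-1}(x_{0})$.
Choose analytic functions $u_{1},\hdots,u_{m}$ on $B^{\sharp}$ such that the $m|Q|$ numbers $u_{i}(g^{-1}x_{0})$ are
linearly independent over ${\mathbb Q}$. For $t \in \R$ the formula
$\Psi_{t}(f_{i})=\exp(t u_{i}\xi_{1}) \circ \Psi_{0}(f_{i})$ corresponds to another choice of lifts.
Thus $R$ acts under $\Psi_{t}$ through $H^{0}(X,{\mathcal A})$. It follows that $[R,R]$ acts trivially and that
$R$ fixes the common zeros of the $\xi_{j}$.

We have $\Psi_{t}(f)=\exp(t u_{f}\xi_{1}) \circ \Psi_{0}(f)$, where $f \mapsto u_{f}$ is determined by
$u_{f_{i}}=u_{i}$ and $u_{ff'}=u_{f}+u_{f'} \circ f^{-1}$.
An element $f \in R$ is a loop in $\Gamma$. The number $u_{f}(x_{0})$ is the combination of the
$u_{i}(g^{-1}x_{0})$ whose coefficients are the multiplicities of the edges of $\Gamma$ in this loop.
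Since $R/[R,R]=H_{1}(\Gamma)$, we get $u_{f}(x_{0}) \neq 0$ for $f \in R \setminus [R,R]$.
For such an $f$ the set $\{t: \Psi_{t}(f)=Id\}$ is empty or a coset of a discrete subgroup of $\R$.
The elements outside $R$ act non-trivially on $X$. Therefore $\ker \Psi_{t}=[R,R]$ for all but countably many $t$.
\end{proof}

It remains to construct a system of flows, a period and an invariant class $e$ such that $W_{e}$
satisfies the hypotheses of Lemma \ref{lem:scob}.

\section{Fields of orthogonal lines}
\label{sec:lines}
Our period will describe rotations in a variable plane of $\R^{6}$. There can be two planes over the
same point of the base, and they have to be orthogonal for the rotations to commute.
In this section we construct them and compute their effect on homology.
We denote $D=\{\zeta \in \C: |\zeta| \leq 1/2\}$, $\zeta_{0}=i/2$ and ${\mathbb B}=\{x \in \R^{3}: |x| \leq 4\}$.

Let $e_{1},e_{2},e_{3}$ be the standard basis of $\C^{3}$ and $\C^{2}=\langle e_{1},e_{2} \rangle$.
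We fix a map $L_{0}: S^{2} \to {\mathbb P}(\C^{2})$ of degree one such that $L_{0}(\omega)=\C e_{1}$ whenever the first
coordinate $\omega_{1}$ of $\omega \in S^{2} \subset \R^{3}$ is non-negative.

\begin{pro}
\label{pro:lines}
There are connected oriented surfaces $\Sigma$ (closed) and $\Sigma'$ (open) with free orientation-preserving actions of $Q$,
an equivariant map $j: \Sigma \to \Gamma$, an equivariant local homeomorphism
\[ \iota: \Sigma' \times S^{2} \to \Sigma \times \Int D \]
and invariant continuous maps $L: \Sigma' \times S^{2} \to {\mathbb P}(\C^{3})$ and $\alpha: \Sigma' \to [\pi/6,\pi/3]$ such that:
\begin{enumerate}
\item At two different points with the same image by $\iota$, the lines $L$ are orthogonal and the values of $\alpha$ are
$\pi/6$ and $\pi/3$.
\item There are a rectangle $\Delta=(0,1) \times (1,4)$ in $\Sigma'$ and a smooth chart of $\Sigma \times \Int D$ containing
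$[0,1] \times {\mathbb B}$ such that $\iota(t,r,\omega)=(t,r\omega)$ and $L(t,r,\omega)=L_{0}(\omega)$ on $\Delta \times S^{2}$.
\end{enumerate}
\end{pro}
\begin{proof}
Consider the planar surface
\[ \overline{\Sigma}{}' = \big( (0,2m+1) \times (1,4) \big) \setminus \bigcup_{k=1}^{m} [2k-1,2k] \times [2,3] \]
with coordinates $(t,r)$. We call $[2k-1,2k] \times (1,2)$ the $k$th band.
Choose continuous functions $\delta \geq 0$, $A \in \mathrm{U}(3)$ and $\alpha \in [\pi/6,\pi/3]$ on $\overline{\Sigma}{}'$ as follows.
Outside the bands they are equal to $0$, $Id$ and $\pi/6$. In each band they depend only on $t$, and $\delta=10$ for $t=2k-1/2$.
Wherever $\delta>0$ we have $A(\C^{2})=e_{1}^{\perp}$ and $\alpha=\pi/3$. We define
\[ \iota(t,r,\omega)=(t,r\omega+(\delta,0,0)) \in \R \times \R^{3}, \qquad L(t,r,\omega)=A L_{0}(\omega). \]
The map $\iota$ is a local homeomorphism. If two different points have the same image, then they are of the form
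$(t,r,\omega)$ and $(t,r',\omega')$ where $r>3$, $r'<2$ and $r\omega=r'\omega'+(\delta,0,0)$ with $\delta=\delta(t,r')>0$.
The first coordinate of $r\omega$ is greater than $-2$ and the vector formed by the other two has norm less than $2$.
Since $r^{2}>8$ we deduce $\omega_{1}>0$. Hence the first line is $\C e_{1}$ and the second one is contained in $e_{1}^{\perp}$.

The closure of the projection of the image of $\iota$ to the $(t,x_{1})$-plane avoids the points $(2k-1/2,6)$.
Let $\overline{\Sigma}_{0}$ be a large closed disc in this plane with small open discs around these $m$ points removed.
We identify $D$ with the disc of radius $5$ in the $(x_{2},x_{3})$-plane. Then $\iota$ takes values in the interior of
$\overline{\Sigma}_{0} \times D$. It induces an isomorphism of fundamental groups, since the loop around the $k$th hole of
$\overline{\Sigma}{}'$ goes to a loop around the $k$th hole of $\overline{\Sigma}_{0}$.
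We identify these groups with $F$ and lift everything to the coverings $\Sigma'$ and $\Sigma_{0}$ associated to $R$.
Finally $\Sigma$ is the double of $\Sigma_{0}$, and $j$ is the composition of the folding map with an equivariant homotopy equivalence
$\Sigma_{0} \to \Gamma$.
\end{proof}

Let $\vartheta(r)$ be the continuous function that is $0$ for $r \leq 2$, $r-2$ for $2 \leq r \leq 3$ and $1$ for $r \geq 3$.
Given $\epsilon \in \Z$ and $r\omega \in {\mathbb B}$, let $\gamma_{\epsilon}^{0}(r\omega) \in \mathrm{U}(3)$ be the multiplication by
$e^{2\pi i\epsilon\vartheta(r)}$ on $L_{0}(\omega)$ and the identity on its orthogonal complement.
It is the identity matrix near $0$ and near $\partial {\mathbb B}$.

Consider $TS^{2}$ as a Hermitian line bundle. The real vector bundle $\C^{3} \otimes_{\C} TS^{2}$ is stably trivial of rank $6$,
hence trivial. We fix an orthogonal trivialization. It turns $\gamma_{\epsilon}^{0} \otimes Id$ into a map
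\[ \gamma_{\epsilon}: {\mathbb B} \times S^{2} \to \mathrm{SO}(6). \]
We denote $V=\Sigma \times \partial D$. We embed ${\mathbb B}$ smoothly in $V \setminus (\Sigma \times \{\zeta_{0}\})$ and extend
$\gamma_{\epsilon}$ by the identity to $V \times S^{2}$. Let $\theta_{0}$ be a base point of $S^{5}$.

\begin{lem}
\label{lem:degree}
The map $V \times S^{2} \to S^{5}$ given by $\gamma_{\epsilon}(\cdot)\theta_{0}$ has degree $\pm 2\epsilon$, where the sign does not depend on $\epsilon$.
\end{lem}
\begin{proof}
The map $\gamma_{1}^{0}$ takes values in $\mathrm{U}(2)$. A unit vector $v \neq e_{1}$ of $\C^{2}$ is the image of $e_{1}$ by
exactly one unitary map that fixes a line pointwise, and this map rotates the line $\C(v-e_{1})$.
Since $L_{0}$ has degree one, the map $\gamma_{1}^{0}(\cdot)e_{1}$ from ${\mathbb B}/\partial{\mathbb B}$ to $S^{3}$ has degree $\pm 1$.
Thus the bundle ${\mathcal V}$ over $S^{4}$ with clutching function $\gamma_{\epsilon}^{0}=(\gamma_{1}^{0})^{\epsilon}$ has
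$c_{2}({\mathcal V})=\pm\epsilon$. The degree in the statement is, up to sign, the Euler number of
${\mathcal V} \otimes TS^{2}$ over $S^{4} \times S^{2}$. We have
$c_{3}({\mathcal V} \otimes TS^{2})=c_{2}({\mathcal V})c_{1}(TS^{2})=\pm 2\epsilon$.
\end{proof}

\section{A complex with the homotopy type of a circle}
\label{sec:complex}
\subsection{The complexes $K$ and $Y$}
By attaching orbits of cells to $\Gamma$ we obtain an $8$-connected $Q$-complex $K$ of dimension at most $9$.
It is homotopy equivalent to a wedge of $9$-spheres. We denote its cellular chains by $C_{*}(K)$.

Let $Y^{1}$ be the graph obtained by attaching to $\Gamma$, equivariantly, a loop for each $8$-cell of $K$.
Then $H_{1}(Y^{1})=H_{1}(\Gamma) \oplus C_{8}(K)$. For each $9$-cell $c$ of $K$ we attach to $Y^{1}$, equivariantly, a $2$-cell along
an edge loop with homology class $\partial c \in C_{8}(K)$. We obtain a $2$-dimensional polyhedron $Y$ with a free action of $Q$ and
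identifications of $Q$-modules
\[ C_{2}(Y)=C_{9}(K), \qquad H_{2}(Y)=H_{9}(K). \]
The group $H_{1}(Y)$ is free abelian, since $C_{8}(K)/\partial C_{9}(K)$ embeds in $C_{7}(K)$.
A subscript $+$ indicates a disjoint base point.

\begin{lem}
\label{lem:b}
There is an equivariant map $b_{0}: \Gamma \times Y \times S^{7} \to K$ such that $b_{0}(p,y,*)=p$ for all $p$ and $y$, and
$(b_{0})_{*}([pt] \times \mu \times [S^{7}])=\mu$ for any $\mu \in H_{2}(Y)$.
\end{lem}
\begin{proof}
By the Hopf--Whitney theorem the homotopy classes of maps from $Y_{+} \wedge S^{7}$ to $K$ correspond to the elements of
$H^{2}(Y;H_{9}(K))=\mathrm{Hom}(H_{2}(Y),H_{9}(K))$. Over a vertex of $\Gamma$ we take a map corresponding to the identity, and we
transport it to the other vertices by the action. All these maps correspond to the identity. Since $K$ is simply connected we can join them
along one edge in each orbit, with the base point following the edge, and extend equivariantly.
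\end{proof}

Let $P$ be a finite complex with a cellular action of $Q$ that fixes a base point.
We denote by $K[P]$ the space obtained by attaching $\Sigma \times P$ to $K$ along $\Sigma \times \{*\}$ through
$j: \Sigma \to \Gamma \subset K$. The map $j$ defines an equivariant retraction $\pi: K[P] \to K$.
Since $j$ is null-homotopic in $K$, there is a non-equivariant homotopy equivalence
\begin{equation}
\label{equ:wedge}
K[P] \simeq K \vee (\Sigma_{+} \wedge P)
\end{equation}
that is natural in $P$. We take $P=Y_{+} \wedge S^{5}$, and for a cellular chain $c$ of $Y$ we denote by $\hat{c}$ the image of
$c \times [\Sigma] \times [S^{5}]$ in $K[P]$. The kernel of $\pi_{*}$ on $H_{9}(K[P])$ consists of the classes
$\hat{\mu}$ with $\mu \in H_{2}(Y)$.

\begin{lem}
\label{lem:i}
Let $P=Y_{+} \wedge S^{5}$ and $l \in \Z$. There is an equivariant map $i: K \to K[P]$ such that
$i_{*}\mu=(1+l|Q|)\mu+2\hat{\mu}$ for any $\mu \in H_{9}(K)$.
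\end{lem}
\begin{proof}
Denote $P_{1}=Y^{1}_{+} \wedge S^{5}$. The suspension of a closed orientable surface is homotopy equivalent to a wedge of spheres.
By (\ref{equ:wedge}) so is $K[P_{1}]$, with one sphere of dimension $5$ and the others of dimension at least $6$.
Whitehead products of different spheres have degree at least $10$, so $\pi_{8}(K[P_{1}])$ is the direct sum of the
groups $\pi_{8}$ of the spheres \cite{Hilton}.
The projection $K[P] \to S^{5}$ that collapses $K$ is $Q$-invariant and has degree $\pm 1$ on the $5$-sphere.
Let $\Lambda$ be the kernel of the induced map $\pi_{8}(K[P_{1}]) \to \pi_{8}(S^{5})$; it is a $Q$-module.
As $\pi_{8}(S^{6})=\pi_{8}(S^{7})=\Z/2\Z$, the Hurewicz map $\Lambda \to H_{8}(K[P_{1}])$ is surjective and its kernel is killed by $2$.

The $\Z Q$-module $C_{8}(K)$ is free. Thus the $Q$-linear map $c \mapsto \hat{c}$ from $C_{8}(K) \subset H_{1}(Y^{1})$ to
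$H_{8}(K[P_{1}])$ lifts to a $Q$-linear map $d: C_{8}(K) \to \Lambda$.
We define $i$ on the $8$-skeleton of $K$ by modifying the inclusion into $K[P_{1}]$ on the $8$-cells, with difference cochain $2d$.
The attaching map of a $9$-cell $c$, composed with $i$, represents $2d(\partial c)$.

The top homology class of $\Sigma_{+} \wedge S^{5}$ is carried by a $7$-sphere. This gives a map from
$(Y_{+} \wedge S^{7}, Y^{1}_{+} \wedge S^{7})$ to $(K[P],K[P_{1}])$, and hence an element
$\beta_{c} \in \pi_{9}(K[P],K[P_{1}])$ with homology class $\hat{c}$.
Its boundary $\partial\beta_{c}$ belongs to $\Lambda$, since it vanishes in $K[P]$, and has the same Hurewicz image as $d(\partial c)$.
Therefore $2\partial\beta_{c}=2d(\partial c)$. We extend $i$ over one $9$-cell $c$ in each orbit by a representative of $2\beta_{c}$, and then
equivariantly. By looking at $H_{9}(K[P],K[P_{1}])$ we obtain
\[ i_{*}\mu=(\pi \circ i)_{*}\mu+2\hat{\mu}. \]

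We can still modify $i$ on the $9$-cells by elements of $\pi_{9}(K)=H_{9}(K)$. This adds to $i_{*}$ the restriction to $H_{9}(K)$ of an arbitrary
$Q$-linear map $C_{9}(K) \to H_{9}(K)$. The endomorphism $(\pi \circ i)_{*}-Id$ is such a restriction, because $\pi \circ i$ and $Id$ are
equivariantly homotopic on the $8$-skeleton. So is $|Q| \cdot Id$, as we see by summing the conjugates by $Q$ of a $\Z$-linear projection of
$C_{9}(K)$ onto $H_{9}(K)$. The lemma follows.
\end{proof}

\subsection{The twisted mapping torus}
We denote $E=S^{2} \times S^{2}$ and $Y^{*}=E \times Y$, with points $(y_{1},y_{2},y)$.
Let $Z$ be a closed manifold with a free action of $Q$ that contains $Y^{*}$ as an equivariant retract. We will specify it in the next section.
The retraction allows us to consider $y_{1}$, $y_{2}$ and $y$ as functions of $z \in Z$. We denote
\[ \Omega=\Sigma \times D \times Z, \qquad \partial\Omega=V \times Z, \qquad \Omega_{0}=\Sigma \times \{\zeta_{0}\} \times Z. \]
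By using the coordinate $y_{1}$ we consider $\gamma_{\epsilon}$ as a map from $\partial\Omega$ to $\mathrm{SO}(6)$, and also as a
homeomorphism of $\partial\Omega \times S^{5}$. It is the identity over $\Omega_{0}$.
Writing $S^{7}=S^{2} \wedge S^{5}$, we define
\[ b: \Omega_{0} \times S^{5} \to K, \qquad b(\sigma,z,\theta)=b_{0}(j(\sigma),y,y_{2} \wedge \theta). \]
Let $C_{0}$ be the space obtained by attaching $\partial\Omega \times S^{5}$ to $K$ through $b$.

Since $E$ embeds as a hypersurface in $S^{5}$, there is a pointed map $S^{5} \to E_{+} \wedge S^{1}$ of degree one. It induces the second arrow in
\begin{equation}
\label{equ:i0}
i_{0}: K \stackrel{i}{\longrightarrow} K[Y_{+} \wedge S^{5}] \longrightarrow K[Y^{*}_{+} \wedge S^{1}] \longrightarrow C_{0}.
\end{equation}
The third arrow is the identity on $K$ and is given on $\Sigma \times Y^{*} \times S^{1}$ by
\begin{equation}
\label{equ:square}
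(\sigma,z,\tau) \mapsto (\sigma,\zeta_{0}\tau^{2},z,\theta_{0}).
\end{equation}
Here $S^{1} \subset \C$ has base point $1$. The map is well-defined since $b(\sigma,z,\theta_{0})=j(\sigma)$.

\begin{defi}
We define $C$ by attaching $K \times [0,1]$ to $C_{0}$ through $i_{0}$ at one end and the inclusion at the other.
We denote by $\kappa: \partial\Omega \times S^{5} \to C$ the natural equivariant map, and by $H_{\epsilon}$ the homotopy pushout of
\[ \Omega \times S^{5} \stackrel{\gamma_{\epsilon}}{\longleftarrow} \partial\Omega \times S^{5} \stackrel{\kappa}{\longrightarrow} C. \]
\end{defi}

\begin{pro}
\label{pro:circle}
There are integers $l$ and $\epsilon$ such that $H_{\epsilon}$ is homotopy equivalent to $S^{1}$.
\end{pro}
\begin{proof}
The left arrow is a cofibration, so we can use the ordinary pushout. The part of it that corresponds to $C_{0}$ is
$K \cup_{b} (\Omega \times S^{5})$, which deformation retracts onto $K$ by contracting $D$ to $\zeta_{0}$.
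The resulting map $\pi_{\epsilon}: C_{0} \to K$ is the identity on $K$ and satisfies
\[ \pi_{\epsilon}(\sigma,\zeta,z,\theta)=b(\sigma,z,\gamma_{\epsilon}(\sigma,\zeta,y_{1})\theta). \]
Thus $H_{\epsilon}$ is homotopy equivalent to the mapping torus of $\pi_{\epsilon} \circ i_{0}: K \to K$.

The last two arrows of (\ref{equ:i0}) send $\hat{\mu}$ to $\pm 2[V \times E] \times \mu$, placed at $\theta=\theta_{0}$.
The restriction of $\pi_{\epsilon}$ to $V \times E \times Y \times \{\theta_{0}\}$ is the composition of $b_{0}$ with the product of $Id_{Y}$ and a map
$V \times E \to \Gamma \times S^{7}$. By Lemma \ref{lem:degree} the latter sends $[V \times E]$ to $\pm 2\epsilon [pt] \times [S^{7}]$.
Lemmas \ref{lem:b} and \ref{lem:i} imply
\[ (\pi_{\epsilon} \circ i_{0})_{*}\mu=(1+l|Q| \pm 8\epsilon)\mu \]
for any $\mu \in H_{9}(K)$, with a sign independent of $\mu$, $l$ and $\epsilon$. Since $|Q|$ is odd we can choose $l$ and $\epsilon$ such that the coefficient vanishes.
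Then $\pi_{\epsilon} \circ i_{0}$ is null-homotopic, as $K$ is homotopy equivalent to a wedge of $9$-spheres.
The mapping torus of a constant map is a cone with two points identified, so it is homotopy equivalent to $S^{1}$.
\end{proof}
We fix such a value of $l$ from now on.

\section{First integrals}
\label{sec:integrals}
In this section we thicken the $Q$-space $H_{0}$ to a manifold. We need enough functions on $\Omega$ to
extend analytically to its whole boundary, since they will be the first integrals of our flows.

\subsection{The base}
We embed the $6$-dimensional polyhedron $Y^{*}/Q$ in $\R^{27}$ and denote by $N_{1}$ the induced $Q$-covering of a smooth regular neighborhood
\cite{Hirsch}. Let $N$ be $N_{1} \times [0,1]$ with its corners rounded.
Then $Y^{*} \subset N_{1} \times \{0\}$ is contained in $\partial N$ and is an equivariant deformation retract of $N$.

The quotient of the $30$-manifold $\Sigma \times N$ by $Q$ is stably parallelizable and has a spine of dimension $8$.
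We kill the homotopy groups $\pi_{1},\hdots,\pi_{13}$ of $\Sigma \times N$ by attaching finitely many orbits of handles.
At each step the classes to be killed are represented by embedded spheres with trivial normal bundle in the $29$-dimensional
boundary of the quotient, and the framings can be chosen to preserve stable parallelizability (cf. \cite[sections 5 and 6]{KM}).
After adding an open collar we obtain a $13$-connected analytic manifold $B_{0}$, with a free analytic action of $Q$, that
contains $\Sigma \times N$ as a compact domain.

Denote $T=\Sigma \times \partial N$. Up to a small equivariant isotopy, $T$ is the zero set of an invariant analytic function $\nu$ on $B_{0}$ such that
$\{|\nu| \leq 2\}$ is equivariantly diffeomorphic to $T \times [-2,2]$, with $\nu$ as second coordinate. We put $B=B_{0} \times \C$, with points $(p,\zeta)$.

In the space $[-2,2] \times \C$ of the variables $(\nu,\zeta)$ we rotate the disc $\{0\} \times D$ around the axis
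$\{\nu=0,\ \re\zeta=1\}$. It sweeps out a solid torus $\Theta \cong D \times S^{1}$, which meets $\{\nu=0\}$ in the discs $D$ and $D+2$.
We choose $Z=\partial N \times S^{1}$, with $Y^{*} \subset \partial N \times \{1\}$, and identify
\[ \Omega=T \times \Theta \subset B. \]
This is a compact domain of dimension $32$. It is disjoint from the zero set $\{\nu=0,\ |\zeta|=1\}$ of
\[ \rho=\nu^{2}+(|\zeta|^{2}-1)^{2}. \]
The hypersurface $B_{\infty}=B_{0} \times \{\im\zeta=1/2\}$ is $13$-connected, contains $\Omega_{0}$ and is disjoint from $\Int\Omega$.

\subsection{Collapsing a family of circles}
We write $S^{2}=\{(w,h) \in \C \times \R: |w|^{2}+h^{2}=1\}$ and define
\[ \hat{B}=\{(p,w,h,\eta,\eta') \in B_{0} \times S^{2} \times \C \times \R : \nu(p)=(1-h)\eta'\}. \]
The equation is regular, so $\hat{B}$ is an orientable analytic manifold of dimension $34$. On $\{h \neq 1\}$ we put
\[ \zeta=\frac{w^{2}}{2(1-h)}+(1-h)^{2}\eta. \]
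The functions $p$, $\zeta$ and the stereographic projection of $(w,h)$ identify $\{h \neq 1\}$ with $B \times \R^{2}$.
We identify $B$ with $B \times \{0\}=\{h=-1\}$. The function $\zeta$ does not extend to $\hat{B}$, but
\[ |\zeta|^{2}-1=(1-h)\left( -\frac{h+3}{4}+\re(w^{2}\bar{\eta})+(1-h)^{3}|\eta|^{2} \right). \]
Hence $\rho$ extends to an analytic function on $\hat{B}$ that is divisible by $(1-h)^{2}$, and
\[ \Pi=(p,\rho,\rho\zeta): \hat{B} \to B^{\sharp}:=B_{0} \times \R \times \C \]
is an equivariant analytic map. Where $\rho \neq 0$ we recover $(p,\zeta)$ continuously from $\Pi$.
Thus we can identify $\Omega$ with its image. Then $\Int\Omega$ is open in $\Pi(\hat{B})$ and $\Pi^{-1}(\Omega)=\Omega \times \R^{2}$.
We denote $\hat{B}_{\out}=\hat{B} \setminus (\Int\Omega \times \R^{2})$.

The reason for replacing $B$ with $\hat{B}$ is that the square of a meridian of $\Theta$ is contractible in $\hat{B}_{\out}$.

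\begin{lem}
\label{lem:extend}
There is an equivariant map $\varphi: C \to \hat{B}_{\out}$ such that $\varphi \circ \kappa$ is equivariantly homotopic to the projection
$\partial\Omega \times S^{5} \to \partial\Omega \subset \hat{B}_{\out}$.
\end{lem}
\begin{proof}
All maps and homotopies in this proof are equivariant. We define $\varphi$ on $K$ as any map to $B_{\infty}$.
The inclusion $\Omega_{0} \to B_{\infty}$ factors up to homotopy through the retraction onto $\Sigma \times Y^{*}$.
Indeed we can shrink the factor $S^{1}$ of $Z$ in the plane $\{\im\zeta=1/2\}$, and then retract $N$ onto $Y^{*}$.
Thus the projection $\Omega_{0} \times S^{5} \to B_{\infty}$ and $\varphi \circ b$ factor up to homotopy through the same map to
$\Sigma \times Y^{*} \times S^{5}$. This complex has dimension $13$, so they are homotopic in $B_{\infty}$.
We extend this homotopy to a homotopy of the projection $\partial\Omega \times S^{5} \to \hat{B}_{\out}$. Its final stage defines $\varphi$ on $C_{0}$.

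For $p \in T$, $\tau \in S^{1}$ and $h \in [-1,1]$ consider the point of $\hat{B}$ with
\[ w=\sqrt{1-h^{2}}\,e^{i\pi/4}\tau, \qquad \eta'=0, \]
where $\eta$ is determined by $\zeta=\zeta_{0}\tau^{2}$ for $h \leq 0$, and $\eta=0$ for $h \geq 0$.
For $0 \leq h<1$ we have $\zeta=(1+h)\zeta_{0}\tau^{2}$, so the definitions agree at $h=0$.
Since $\nu=0$ and $1/2 \leq |\zeta|<1$ for $h<1$, all these points belong to $\hat{B}_{\out}$. For $h=1$ the point does not depend on $\tau$.
Therefore the loops $\tau \mapsto (p,\zeta_{0}\tau^{2})$ can be contracted in $\hat{B}_{\out}$ to their base points $(p,\zeta_{0})$,
by a homotopy that fixes the base points and is given by the same formula for every $p \in T$.

It follows that the composition of (\ref{equ:square}) with $\varphi$, as a map of pairs
\[ (\Sigma \times Y^{*} \times S^{1}, \Sigma \times Y^{*} \times \{1\}) \to (\hat{B}_{\out},B_{\infty}), \]
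is homotopic to a map into $B_{\infty}$. Then it is also homotopic to such a map relative to $\Sigma \times Y^{*} \times \{1\}$.
By (\ref{equ:i0}) the map $\varphi \circ i_{0}$ is homotopic to a map $K \to B_{\infty}$, and hence to $\varphi_{|K}$.
This homotopy extends $\varphi$ to $C$.
\end{proof}

\subsection{The thickening}
Denote $d=n-48$ and let ${\mathbb D}$ be the closed unit ball of $\R^{12} \times \R^{d}$, with points $(v,u)$.
The group $\mathrm{O}(12)$ acts on the coordinate $v$.

\begin{pro}
\label{pro:thick}
There are a compact orientable smooth $(n+1)$-manifold $W'$ with an analytic structure on $\partial W'$, a smooth action of
$Q \times \mathrm{O}(12)$ on $W'$, and a $Q$-equivariant $\mathrm{O}(12)$-invariant smooth map $\Pi: W' \to B^{\sharp}$ such that:
\begin{enumerate}
\item The action and $\Pi$ are analytic on $\partial W'$. The set $X=\Pi(W')$ is equal to $\Pi(\partial W')$, it contains $\Omega$, and
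$\Int\Omega$ is open in $X$.
\item $\Pi^{-1}(\Omega)=\Omega \times S^{5} \times {\mathbb D}$, with the natural projection and action. The analytic structure on
$\Int\Omega \times S^{5} \times \partial{\mathbb D}$ is the product one.
\item Let $W$ be obtained by cutting $W'$ along $\partial\Omega \times S^{5} \times {\mathbb D}$ and gluing back through a map
$\partial\Omega \to \mathrm{SO}(6) \times \mathrm{SO}(12)$ with first component $\gamma_{\epsilon}$.
Then $W$ is orientable and homotopy equivalent to $H_{\epsilon}$. Moreover $\partial W$ is connected and
$\pi_{1}(\partial W) \to \pi_{1}(W)$ is an isomorphism.
\item $\mathrm{O}(12)$ has a fixed point in $\partial W' \setminus \Pi^{-1}(\Omega)$.
\end{enumerate}
\end{pro}
\begin{proof}
The manifold $\hat{B} \times \R^{d+3}$ has dimension $d+37$, and over a neighborhood of $\Omega$ it is a product with fiber $\R^{d+5}$.
We embed $S^{5} \times \R^{d}$ as an open subset of this fiber by $(\theta,u) \mapsto (e^{u_{1}}\theta,u_{2},\hdots,u_{d})$.

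The mapping cylinder of $\kappa$ is equivariantly homotopy equivalent, relative to $\partial\Omega \times S^{5}$, to a polyhedron of dimension $37$ with a
free action, in which $\partial\Omega \times S^{5}$ has a collar. By Lemma \ref{lem:extend} the inclusion of
$\partial\Omega \times S^{5} \times \{0\}$ extends to an equivariant map from this polyhedron to $\hat{B}_{\out} \times \R^{d+3}$.
Since $2 \cdot 37<d+37$, general position in the quotient makes it an embedding that is a product on the collar and otherwise avoids the boundary.
We take an invariant smooth regular neighborhood of the image that is the tube $\{|u| \leq 1\}$ near the boundary, and
we add $\Omega \times S^{5} \times \{|u| \leq 1\}$ to it. We obtain a compact invariant smooth domain ${\mathcal N}$.
Let $g_{0}$ be an invariant smooth function near ${\mathcal N}$, with $0$ as a regular value, such that ${\mathcal N}=\{g_{0} \geq 0\}$ and
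$g_{0}=1-|u|^{2}$ over a neighborhood of $\Omega$. We define
\[ W'=\{(x,v) \in {\mathcal N} \times \R^{12}: |v|^{2} \leq g_{0}(x)\}. \]
Its dimension is $d+49=n+1$.

The two pieces into which $\partial\Omega \times S^{5} \times {\mathbb D}$ cuts $W'$ deformation retracts onto $\Omega \times S^{5}$ and onto the
embedded polyhedron, and their intersection onto $\partial\Omega \times S^{5}$. Hence $W \simeq H_{\epsilon}$. The gluing preserves the orientation.
Furthermore $W$ is the subset $\{|v|^{2} \leq g_{0}\}$ of a Euclidean vector bundle of rank $12$ over a connected manifold, namely
${\mathcal N}$ glued back through $\gamma_{\epsilon}$. Thus $\partial W$ is an $S^{11}$-bundle over this manifold in which the
fibers over the boundary have been collapsed. Van Kampen's theorem completes the proof of (3).

Let $g$ be an invariant analytic function that is $C^{2}$-close to $g_{0}$ on a compact neighborhood of ${\mathcal N}$, and define $W'_{g}$ by
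$|v|^{2} \leq g$. Its boundary is an analytic hypersurface, on which $\Pi$ and the action are analytic.
Choose a $Q \times \mathrm{O}(12)$-invariant vector field near $\partial W'$ that is transverse to $\partial W'$ and is the
radial field in $(v,u)$ over a neighborhood of $\Omega$. Sliding along its trajectories gives an equivariant diffeomorphism $W' \to W'_{g}$.
It preserves the fibers over the points near $\Omega$, and there it identifies the boundaries by radial projection, which is analytic.
We use it to pull back $\Pi$ and the analytic structure of $\partial W'_{g}$. This gives (1) and (2).
The points of $\partial{\mathcal N} \times \{0\}$ that do not lie over $\Omega$ give (4).
\end{proof}

\section{Commuting flows}
\label{sec:flows}
\subsection{A family of Lie algebras}
We write the points of $\R^{18}$ as $(\theta,v)$, where $\theta \in \R^{6}$ and $v=(v',v'') \in \R^{6} \times \R^{6}$.
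Consider the quadratic form $q=|\theta|^{2}-|v|^{2}$; we also denote by $q$ its bilinear form.
The manifold $S^{5} \times {\mathbb D}$ is the set of rays of the cone $\{q(\theta,v) \geq |u|^{2}\}$ in $\R^{18} \times \R^{d}$.
Hence the action of $\mathrm{O}(6) \times \mathrm{O}(12)$ on $S^{5} \times {\mathbb D}$ extends to an analytic action of $\mathrm{O}(q)$, which is faithful on the boundary.

For $a \in \R$ define $j_{a}: \R^{12} \to \R^{18}$ by $j_{a}(\theta,v'')=(\theta,a\theta,v'')$.
Let $\Phi(a,\cdot): \bigwedge^{2}\R^{12} \to \mathfrak{so}(q)$ be the linear map given by
\[ \Phi(a,x \wedge x')=q(j_{a}x,\cdot)\,j_{a}x'-q(j_{a}x',\cdot)\,j_{a}x. \]
The image of $\Phi(0,\cdot)$ is the Lie algebra $\mathfrak{so}(6,6)$ of the coordinates $(\theta,v'')$.
Every $\Phi(a,\beta)$ vanishes on the subspace $\{(a\theta,\theta,0): \theta \in \R^{6}\}$. For $a>1$ the hyperbolic rotation
\[ A_{a}(\theta,v',v'')=\left( \frac{a\theta-v'}{\sqrt{a^{2}-1}}, \frac{av'-\theta}{\sqrt{a^{2}-1}}, v'' \right) \]
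belongs to $\mathrm{O}(q)$ and sends this subspace to $\{v=0\}$. Therefore
\begin{equation}
\label{equ:compact}
A_{a}\Phi(a,\beta)A_{a}^{-1} \in \mathfrak{so}(12) \quad \text{for } a>1.
\end{equation}

\subsection{A continuous model}
We multiply the map of Proposition \ref{pro:lines} by $Id_{Z}$ to obtain a local homeomorphism
$\iota: \Sigma' \times S^{2} \times Z \to \Int\Omega \subset X$.
A point $s$ of its domain determines a complex line $L \otimes T_{y_{1}}S^{2}$, which is an oriented plane of $\R^{6}$ by the trivialization
fixed in section \ref{sec:lines}. Let $P_{s}$ be the orthogonal projection onto this plane and let $I_{s}$ be $P_{s}$ followed by the rotation of angle $\pi/2$.

Choose a connected, invariant, relatively compact open subset $\Sigma''$ of $\Sigma'$ containing
$\Delta'=(1/4,3/4) \times (3/2,7/2) \subset \Delta$. Choose an invariant continuous function $\chi: \Sigma' \to [0,1]$ with compact support
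that is equal to $1$ on $\Sigma''$. We denote ${\mathcal S}=\Sigma'' \times S^{2} \times Z$ and $\lambda(s)=\chi e^{i\alpha}$.
Writing $\lambda(s)=\lambda_{1}+i\lambda_{2}$, we define $\phi_{s} \in \mathfrak{so}(6,6)$ by
\[ \phi_{s}(\theta,v',v'')=(\lambda_{1}P_{s}v''+\lambda_{2}I_{s}\theta,\ 0,\ \lambda_{1}P_{s}\theta+\lambda_{2}I_{s}v''). \]
The formula $\phi^{0}(x)=\sum_{\iota(s)=x}\phi_{s}$ defines an invariant continuous function on $X$ with compact support in $\Int\Omega$.
The summands act on orthogonal subspaces by Proposition \ref{pro:lines}(1).
For $s \in {\mathcal S}$ the four numbers $\pm\lambda(s)$, $\pm\overline{\lambda(s)}$ are simple eigenvalues of $\phi^{0}(\iota(s))$.
Their distances to each other and to the rest of the spectrum are bounded from below independently of $s$, since $|\lambda(s)|=1$ and
another point of the same fiber has a value of $\alpha$ that differs by $\pi/6$.

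Let $a^{0}$ be an invariant continuous function on $X$ that is $0$ on the support of $\phi^{0}$ and $2$ outside a compact subset of $\Int\Omega$.
Then $\phi^{0}=\Phi(a^{0},\beta^{0})$ for an invariant continuous function $\beta^{0}$ on $X$.

\subsection{The system of flows and its period}
We approximate $a^{0}$ and $\beta^{0}$ uniformly on $X$ by invariant analytic functions $a$ and $\beta$ on $B^{\sharp}$, and we put $\phi=\Phi(a,\beta)$.
We require $|a-a^{0}|<1/2$. We also require that, along the segment from $(a^{0},\beta^{0})$ to $(a,\beta)$, the four eigenvalues
associated to each $s \in {\mathcal S}$ stay in small disjoint discs containing no other eigenvalue.

We define $W_{0}$ by gluing $\Int\Omega \times S^{5} \times {\mathbb D}$ to the open subset $\Pi^{-1}(\{a>1\})$ of $W'$.
Over a point $x \in \Int\Omega$ with $a(x)>1$ the gluing map is $A_{a(x)}$. The map $\Pi$, the action of $Q$ and the analytic structure of the
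boundary pass to $W_{0}$.

The matrices $\phi^{2k-1}$, $1 \leq k \leq 9$, belong to $\mathfrak{so}(q)$, so they define vector fields along the fibers of the first piece.
By (\ref{equ:compact}) the matrices $A_{a}\phi^{2k-1}A_{a}^{-1}$ belong to $\mathfrak{so}(12)$ over $\{a>1\}$, so they define vector fields on the second piece.
These fields agree on the overlap. We obtain commuting invariant vector fields $\xi_{1},\hdots,\xi_{9}$ on $W_{0}$, and a system of flows
in the sense of Definition \ref{def:system}.

Fix $s \in {\mathcal S}$. Consider the function, defined near the spectrum of $\phi(\iota(s))$, that is equal to $i$ on the discs around
$\lambda(s)$ and $-\overline{\lambda(s)}$, to $-i$ on the discs around $\overline{\lambda(s)}$ and $-\lambda(s)$, and to $0$ elsewhere.
Let $J_{s}$ be its value at the matrix $\phi$, which is defined near $\iota(s)$ in $B^{\sharp}$. We have $\exp(2\pi J_{s})=Id$.
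The function is odd and commutes with complex conjugation, and the characteristic polynomial of $\phi$ is real and even of degree $18$.
Hence the remainder of the function modulo this polynomial is a real odd polynomial of degree at most $17$, whose coefficients depend analytically on $\phi$.
In this way we obtain
\[ 2\pi J_{s}=\sum_{k=1}^{9}\varpi_{k}(s)\phi^{2k-1} \]
where $\varpi=(\varpi_{1},\hdots,\varpi_{9})$ is an invariant section of $\iota^{-1}{\mathcal O}^{9}$ over ${\mathcal S}$.
The matrices $J_{s}$ associated to the points of a fiber of $\iota$ are linearly independent. Therefore $\varpi$ is a period.

\begin{rem}
\label{rem:J}
The same definition of $J_{s}$ applies along the segment from $(a^{0},\beta^{0})$ to $(a,\beta)$.
It gives a continuous deformation, through matrices such that $\exp(2\pi J_{s})=Id$, that starts at
$(\theta,v',v'') \mapsto (I_{s}\theta,0,I_{s}v'')$.
\end{rem}

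\section{Examples}
\label{sec:examples}
We now choose the twist and complete the proof of the Main Theorem.

\begin{pro}
\label{pro:final}
There is a $Q$-invariant class $e \in H_{c}^{2}({\mathcal S})$ such that $\partial W_{e}$ is diffeomorphic to $S^{1} \times S^{n-1}$.
\end{pro}
\begin{proof}
We use the chart of Proposition \ref{pro:lines}(2). The map $\iota$ identifies $\Delta' \times S^{2} \times Z$ with an open subset $X_{1}$ of $X$.
Let $X_{2}$ be the complement in $X$ of the compact subset $\{t=1/2,\ 2 \leq r \leq 3\}$ of $X_{1}$.
Given $\epsilon \in \Z$, consider the section of ${\mathcal A}^{0}$ over $X_{1} \cap X_{2}$ that is equal to
\[ \epsilon\,\vartheta(r)\,\varpi(s) \ \text{ for } t>1/2, \qquad 0 \ \text{ for } t \leq 1/2. \]
It is well-defined since $\vartheta$ is locally constant and integer-valued outside $[2,3]$.
It is a cocycle for the cover $\{X_{1},X_{2}\}$; let $e \in H_{c}^{2}({\mathcal S})$ be its class under (\ref{equ:iso}).

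The class $e$ is the compactly supported Chern class of the circle bundle on ${\mathcal S}$ defined by the
$\R/\Z$-valued transition function $\epsilon\vartheta(r)$. This bundle comes from $\Sigma''$.
Thus $e$ is the pull-back of a class in $H_{c}^{2}(\Sigma'')$ by the proper projection ${\mathcal S} \to \Sigma''$.
Since $\Sigma''$ is connected and $Q$ preserves its orientation, $Q$ acts trivially on $H_{c}^{2}(\Sigma'') \cong \Z$. Hence $e$ is invariant.

Let us compute the homeomorphism type of $W_{e}$ with this cocycle. Outside a compact subset of $\Int\Omega$ the manifolds $W'$, $W_{0}$ and $W_{e}$ coincide.
Over $\Omega$ they are bundles with fiber $S^{5} \times {\mathbb D}$ and structure group $\mathrm{O}(q)$, trivialized near $\partial\Omega$.
The matrices $A_{a}$ lie in a one-parameter subgroup isomorphic to $\R$. Hence the bundle of $W_{0}$ is trivial relative to $\partial\Omega$,
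by a trivialization that agrees with that of the first piece over the support of $\phi^{0}$.
The bundle of $W_{e}$ is obtained from it by cutting along $\{1/2\} \times {\mathbb B} \times Z$ and gluing back through
$\exp(2\pi\epsilon\vartheta(r)J_{s})$, extended by the identity outside $\{2 \leq r \leq 3\}$.
By Remark \ref{rem:J} this function is homotopic, relative to $\partial{\mathbb B} \times Z$, to
\[ (\theta,v',v'') \mapsto (\gamma_{\epsilon}\theta,v',\gamma_{\epsilon}v''). \]
An isotopy of $\Sigma \times D$, fixed near the boundary, carries $\{1/2\} \times {\mathbb B}$ to a parallel copy of the ball ${\mathbb B} \subset V$ chosen in
section \ref{sec:lines}. It may exchange the two sides of the ball, which replaces $\gamma_{\epsilon}$ with $\gamma_{\epsilon}^{-1}=\gamma_{-\epsilon}$.
So $W_{e}$ is homeomorphic to a manifold as in Proposition \ref{pro:thick}(3), for the integer $\pm\epsilon$, where the sign does not depend on $\epsilon$.

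By Proposition \ref{pro:circle} we can choose $\epsilon$ such that $W_{e}$ is homotopy equivalent to $S^{1}$.
Then the smooth manifold $W_{e}$ satisfies all the hypotheses of Lemma \ref{lem:scob}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The field $\xi_{1}$ does not vanish identically on $\partial W_{0}$, since $\phi \neq 0$ on $\iota({\mathcal S})$.
Outside $\Pi^{-1}(\Omega)$ the fields $\xi_{k}$ are tangent to the orbits of $\mathrm{O}(12)$, so the fixed point in
Proposition \ref{pro:thick}(4) is a common zero. Let $e$ be the class in Proposition \ref{pro:final}.
By Proposition \ref{pro:action} the group $F/[R,R]$ acts faithfully and analytically on $\partial W_{e}$, with a finite orbit.
The manifold $\partial W_{e}$ is analytically diffeomorphic to $S^{1} \times S^{n-1}$ by Theorem \ref{teo:CG}.
The groups in the proof of Corollary \ref{cor:index} now give $\psi(S^{1} \times S^{n-1})=\infty$.
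\end{proof}

\begin{rem}
The dimensions of $K$, $Y$, $B_{0}$ and $C$ are bounded independently of $Q$, and the matrix $\phi$ always has size $18$.
This is why a single value of $n$ works for all groups. By acting trivially on an extra factor we also obtain
$\psi(S^{1} \times S^{n-1} \times M)=\infty$ for every closed connected analytic manifold $M$ and every $n \geq 100$.
\end{rem}

\end{document}
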